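# Which Misspecifications Can a Score Discriminate? Sharp Limits for the Verification of Ensemble Forecasts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strictly proper scoring rule may still be almost blind to a given error in a multivariate forecast. Pic, Dombry, Naveau and Taillardat (2024) asked whether one should seek scores that discriminate every misspecification or settle for scores that target specific ones. We answer this question for ensemble forecasts and for all verification methods that give each forecasting system a number, whether proper or not. Such a method can uniformly discriminate errors in a family of bounded transformations if and only if the family contains no long *ladders*, and a strictly proper scoring rule then suffices. The condition already fails for the threshold exceedances of one variable. For $m$ independent events, ensembles of size $M$ and errors of size $\delta$, the best method needs of the order of $\delta^{-2}+m/(M\delta^4)$ forecast cases, and the aggregated Brier score attains this rate. Head-to-head comparisons escape both limits and can work with exponentially smaller ensembles. The gap is caused by the transitivity of score rankings. Strict propriety costs nothing.

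## 1 Introduction

Multivariate probabilistic forecasts are often issued as ensembles, and competing systems are ranked by their average score over a verification period. Propriety guarantees that the true distribution has the best expected score (Gneiting and Raftery, 2007). It does not guarantee that this advantage is visible over a finite period. The energy score, for instance, is strictly proper but reacts weakly to errors in the dependence structure (Pinson and Tastu, 2013; Scheuerer and Hamill, 2015).

Pic et al. (2024) gathered the available remedies in one framework: transform the forecast and the observation, apply a simple score, and aggregate. With transformations $T_1,\dots,T_m$ and the squared error, this gives

$$
\mathrm S(F,y)=\sum_{j=1}^m w_j\big(\mathbb E_F[T_j(X)]-T_j(y)\big)^2. \tag{1}
$$

They showed that every kernel score is a series of this form, and their simulations indicate that well-chosen transformations can discriminate better than a strictly proper rule. They end by suggesting a tension between strict propriety and discrimination, and by asking whether rules that discriminate any misspecification are worth pursuing.

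One weakness of (1) is easy to see. If a single transformation is misspecified, the other terms add sampling noise and no signal. It is much less clear whether every score has such a weakness. A score could threshold its terms, adapt its weights to the ensemble, or pool information across cases. We prove limits that hold for all these devices at once.

- Theorem 1 characterizes the families of transformations that some score can discriminate. It shows that a strictly proper scoring rule works whenever any score does.
- Theorem 2 gives the exact order of the cost of targeting $m$ independent events. Aggregation as in (1) is optimal among all scores.
- Together with Proposition 1, these results separate scores from methods that look at both competitors before deciding what to verify. The separation is exponential for finite families and infinite for threshold exceedances.

Section 2 sets up the problem and reviews earlier work. Section 3 states the results, Section 4 applies them to common transformations, and Section 5 concludes. The proofs are in the appendices.

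## 2 Overview of verification tools and their discrimination ability

### 2.1 Transformations and fair scores

Let $\mathcal T$ be a countable family of Borel transformations $T:\mathbb R^d\to[0,1]$. Write $F(T)=\int T\,\mathrm dF$, and measure the misspecification of a forecast $F$ against the truth $G$ by

$$
\|F-G\|_{\mathcal T}=\sup_{T\in\mathcal T}|F(T)-G(T)|.
$$

With $\widehat F$ the empirical distribution of $M$ independent draws from $F$, put $r_M=\sup_F\mathbb E\|\widehat F-F\|_{\mathcal T}$.

For a bounded Borel map $\phi$ into a separable Hilbert space and an ensemble $x$ with $k\ge2$ members, the *fair squared error* (Ferro, 2014) is

$$
\mathrm{SE}_\phi(x,y)=\frac1{k(k-1)}\sum_{r\ne s}\big\langle\phi(x_r)-\phi(y),\,\phi(x_s)-\phi(y)\big\rangle .
$$

It is an unbiased estimator of the proper scoring rule $\|F(\phi)-\phi(y)\|^2$. When $\phi$ is a vector of indicators, it is the aggregated Brier score. Let $\psi$ be the feature map of the Gaussian kernel, so that $\|\psi\|=1$. The map $F\mapsto F(\psi)$ is injective (Sriperumbudur et al., 2010), so appending $\psi$ to $\phi$ makes the rule strictly proper.

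### 2.2 Summaries and comparisons

An *experiment* consists of $n$ forecast cases. In case $i$ the observation $Y_i$ follows $G_i$, the ideal system issues $M$ draws from $G_i$, and a rival issues $M$ draws from $F_i$. All draws are independent. The laws are unknown and may change from case to case. We write $X$, $X'$ and $Y$ for the ideal ensembles, the rival ensembles and the observations. In a *$\delta$-experiment*, $\|F_i-G_i\|_{\mathcal T}\ge\delta$ for every $i$.

A *comparison* is a Borel function with $C(x,x',y)=-C(x',x,y)$. A positive value means that $x$ is preferred. Its *power* is the probability that it prefers the ideal system, with ties counted as one half:

$$
\tfrac12+\tfrac12\,\mathbb E\operatorname{sign}C(X,X',Y).
$$

A *summary* is any real Borel function $R(x,y)$ of all the ensembles of one system and all the observations. Lower values are better, so it acts through $C=R(x',y)-R(x,y)$. Average scores, skill scores against a fixed reference, reliability indices of rank histograms and spatial verification measures are all summaries.

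We say that summaries (or comparisons) *discriminate* $\mathcal T$ if, for every $\delta>0$, there are $n$, $M$ and a summary (or comparison) with power at least $3/4$ in every $\delta$-experiment.

### 2.3 Known results

The discrimination ability of multivariate scores has mostly been studied by simulation, one score at a time (Pinson and Tastu, 2013; Scheuerer and Hamill, 2015; Marcotte et al., 2023). Theoretical obstructions are known for kernel methods. They cannot uniformly separate laws that are far apart in total variation (Steinwart and Ziegel, 2021), and their power decays with the dimension (Ramdas et al., 2015). These results leave open whether another score could do better.

The closest characterization is that of Aiyer et al. (2026a,b). For fully known models and test data drawn from a single law, they show that $\|\cdot\|_{\mathcal T}$ can be evaluated to arbitrary precision exactly when the fat-shattering dimension is finite at every scale. Score functions suffice in that setting. The closest rates are those of Gerber and Polyanskiy (2022) for likelihood-free testing, where the laws are also fixed and a test may use both simulated samples. They find a trade-off in the product of the numbers of simulations and observations, as we do. Neither work separates summaries from comparisons.

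## 3 A characterization of discrimination ability

### 3.1 Which transformations can be discriminated

A *$\gamma$-ladder* of length $\ell$ consists of points $z_1,\dots,z_\ell$, transformations $T_1,\dots,T_\ell\in\mathcal T$ and a level $a$ such that

$$
T_j(z_i)\ge a+\gamma\quad\text{if } i\le j,\qquad T_j(z_i)\le a\quad\text{if } i>j .
$$

We call $\mathcal T$ *ladder-free* if, for each $\gamma>0$, the lengths of its $\gamma$-ladders are bounded. This is the stability condition of model theory. It is equivalent to finite sequential fat-shattering dimension at every scale (Daskalakis and Golowich, 2022; Anderson and Benedikt, 2025), and for families of events to finite Littlestone dimension.

**Theorem 1.** *The following are equivalent.*

1. *Summaries discriminate $\mathcal T$.*
2. *There is a bounded scoring rule $\mathrm S$, strictly proper relative to all Borel probability measures on $\mathbb R^d$, with the following property. For all $\delta,\eta>0$ and all large enough $n$ and $M$, the total score of the ensembles' empirical distributions has power at least $1-\eta$ in every $\delta$-experiment.*
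3. *$\mathcal T$ is ladder-free.*

*Moreover, suppose that $\mathcal T$ has $\gamma$-ladders of every length. Then, for all integers $n,M,K\ge1$ and every summary, the infimum of the power over $\gamma/(4K)$-experiments is at most $\frac12+\frac1{2K}$.*

The last bound does not depend on $n$ or $M$. Longer verification periods and larger ensembles do not remove the worst case.

The proof of this bound has three steps. On a long ladder, Ramsey's theorem reduces any summary to one that uses only order relations. Transitivity then forces it to use only each system's ranks relative to the observations, together with a single distinguished member. Finally, a rival can be built against which this information is almost useless. In the other direction, we construct the entropy of $\mathrm S$ by counting large steps of martingales of forecasts.

Comparisons obey a weaker condition. A finite set is *$\gamma$-shattered* if there is a level $a$ such that, for each subset, some $T\in\mathcal T$ is at least $a+\gamma$ on the subset and at most $a$ on the other points. If such sets have bounded size for every $\gamma$, then $r_M\to0$ (Alon et al., 1997). For a family of events of VC dimension $V\ge1$, we have $r_M=O(\sqrt{V/M})$ (Devroye and Lugosi, 2001).

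For $M\ge4$, define the *split comparison* as follows. In each case, form the empirical laws $\widehat F,\widehat F'$ of the first $\lfloor M/2\rfloor$ members of the two ensembles. Let $T$ be the first element of $\mathcal T$, in a fixed enumeration, with

$$
|\widehat F(T)-\widehat F'(T)|\ge\tfrac12\|\widehat F-\widehat F'\|_{\mathcal T}.
$$

Score the remaining members of both ensembles with $\mathrm{SE}_{(T,\psi)}$, and sum the score differences over the cases. This is a fair version of the Scheffé test (Devroye and Lugosi, 2001; Gerber et al., 2023). The next result uses standard arguments and serves as our benchmark.

**Proposition 1.** *Comparisons discriminate $\mathcal T$ if and only if, for every $\gamma>0$, the $\gamma$-shattered sets have bounded size. The split comparison has nonnegative expectation in every experiment, and zero expectation only if $F_i=G_i$ for all $i$. For a universal constant $L$, its power in every $\delta$-experiment is at least*

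$$
1-L\Big(\frac{r_{\lfloor M/2\rfloor}}{\delta}+\frac1{n\delta^2}+\frac1{nM\delta^4}\Big).
$$

### 3.2 The cost of aggregation

Finite families are ladder-free, so for them the question is quantitative. Let $\mathcal T$ consist of the indicators of events $A_1,\dots,A_m$ whose $2^m$ cells are all nonempty. Fix a law $Q_\omega$ on each cell $\omega\in\{0,1\}^m$. For $p\in[\frac14,\frac34]^m$, let $G_p$ be the law that picks $\omega$ with independent Bernoulli$(p_j)$ coordinates and then draws from $Q_\omega$.

A *local error* is a pair $(G_p,G_{p'})$ in which $p$ and $p'$ differ in exactly one coordinate, by $\delta$. A *local-error experiment* has such a pair $(G_i,F_i)$ in each case.

**Theorem 2.** *Let $0<\delta\le1/4$.*

*(a) Every summary has, in some local-error experiment, power at most*

$$
\frac12+107\,\delta^2\sqrt{\frac{nM}{m}} .
$$

*(b) For every square-integrable score $s$ of one ensemble and one observation, there is a local error for which $\Delta=s(X',Y)-s(X,Y)$ satisfies*

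$$
\mathbb E\Delta\le10\,\delta^2\sqrt{M/m}\;\operatorname{sd}(\Delta).
$$

*(c) Let $M\ge2$ and $\phi=(\mathbf 1_{A_1},\dots,\mathbf 1_{A_m},\psi)$. The total of the fair, strictly proper score $\mathrm{SE}_\phi$ has power at least*

$$
1-\frac{12}{n\delta^2}-\frac{30\,m}{nM\delta^4}
$$

*in every $\delta$-experiment in which the covariance matrices of the indicators have operator norm at most $1$. This includes all local-error experiments.*

*(d) If a comparison has power at least $3/4$ in every local-error experiment, then*

$$
n\ge\frac1{8\delta^2}\qquad\text{and}\qquad M\ge\frac1{6\delta^2}\log\frac m{5n}.
$$

Part (b) bounds the signal-to-noise ratio on which the Diebold–Mariano test is based, for a single pair of laws. Part (a) is harder, because a summary need not be additive and has no natural scale. Its proof shows that the distribution of one real statistic cannot respond strongly to many event probabilities at once.

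Combining Theorem 2 with Proposition 1 gives matching rates.

**Corollary 1.** *Require power $3/4$ in all local-error experiments.*

1. *For $M\ge2$, the smallest number of cases for which a summary succeeds is of order $\delta^{-2}+m/(M\delta^4)$.*
2. *Let $n=\lceil L_0\delta^{-2}\rceil$ for a large universal constant $L_0$, and let $m\ge25n^2$. The smallest sufficient ensemble size is of order $m/\delta^2$ for summaries and of order $(\log m)/\delta^2$ for comparisons.*

**Transitivity.** The lower bound in Theorem 1 uses only that the relation $C(x,x',y)\ge0$ is transitive for each $y$. The same holds for Theorem 2(a) when the $Q_\omega$ are point masses, since a total preorder on a finite set is induced by a real function. Any comparison that beats these bounds must therefore give intransitive verdicts on some data.

## 4 Applications to common transformations

### 4.1 Projections

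Take $A_j=\{y_j>t\}$ at each of $d$ grid points, so that $m=d$. Suppose that in each case the rival misjudges one exceedance probability, at a location that changes between cases. By Corollary 1, the aggregated Brier score is rate-optimal, and no thresholding or reweighting of a single forecast improves on it. As an illustration, take $m=10^8$, $M=50$, $n=365$ and $\delta=0.1$. Theorem 2(a) then bounds the worst-case power of every summary by $0.52$.

The same limit holds for errors that affect only the dependence structure. Let $d=2m$ and $A_j=\{y_{2j-1}y_{2j}>0\}$, and let $Q_\omega$ be the standard Gaussian law conditioned on the cell $\omega$. Every $G_p$ then has standard normal margins. A new score can improve on the energy score, but for these errors it cannot avoid a cost $nM$ that is linear in the dimension.

### 4.2 Summary statistics

Let $U$ be a continuous nonconstant statistic, such as one margin, a patch mean, a patch maximum or a variogram increment. The events $\{U\le t\}$, $t\in\mathbb Q$, contain $1$-ladders of every length. Hence no summary discriminates errors in the distribution function of $U$ uniformly, even when $d=1$. This covers the CRPS, all its weighted versions, and every index computed from a rank histogram.

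These events have VC dimension $1$, so the split comparison succeeds with $n$ and $M$ of order $\delta^{-2}$. For all thresholds of $m$ statistics at once, the VC dimension is $O(\log 2m)$, and $M$ of order $\delta^{-2}\log 2m$ suffices. For all thresholds of all linear projections, $M$ of order $d/\delta^2$ suffices.

### 4.3 Other transformations

The transformations in a $\gamma$-ladder are $\gamma$-separated in the uniform norm, so totally bounded families are ladder-free. This includes families of 1-Lipschitz functions of the outcome clipped to a fixed cube. Scores can therefore discriminate errors measured on a fixed physical scale, which is consistent with the practical success of the CRPS.

At the other extreme, a countable algebra generating the Borel sets gives the total variation distance. It shatters arbitrarily large sets, so even comparisons fail.

## 5 Conclusion

For finite ensembles, no score uniformly discriminates every misspecification. The targets that a score can handle are exactly the ladder-free families, and aggregation is rate-optimal for independent events. In both results strict propriety can be added for free. Going further requires that the transformation be chosen after looking at both competitors, and the price is intransitivity.

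These are worst-case statements about an ideal system and one rival. Theorem 1 concerns deterministic summaries, and its proof needs extremely long ladders, so it is qualitative. The comparison of Proposition 1 also needs more members than many operational ensembles have when $\delta$ is small. We do not know whether the rule in Theorem 1 can be made exactly fair at finite $M$, nor the optimal rate for $m$ strongly dependent events.

## Appendix A. Moments of the fair squared error

**Lemma 1.** *Suppose the covariance operators of $\phi$ under $F$ and $G$ have norm at most $\Lambda$ and trace at most $\theta$. With $k\ge2$ members, the difference $\Delta=\mathrm{SE}_\phi(X',Y)-\mathrm{SE}_\phi(X,Y)$ has mean $D=\|F(\phi)-G(\phi)\|^2$ and variance at most $6\Lambda D+12\Lambda\theta/k$.*

*Proof.* Put $\mu=F(\phi)-G(\phi)$. Let $Z,\xi_r,\xi'_r$ be the centered versions of $\phi(Y),\phi(X_r),\phi(X'_r)$. Let $W$ and $W'$ be the averages of $\langle\xi_r,\xi_s\rangle$ and $\langle\xi'_r,\xi'_s\rangle$ over $r\neq s$. With bars denoting ensemble means,

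$$
\Delta=D-2\langle\mu,Z\rangle+2\langle\mu,\bar\xi'\rangle-2\langle Z,\bar\xi'-\bar\xi\rangle+W'-W .
$$

The five random terms are centered and uncorrelated. The first three have variances at most $4\Lambda D$, $4\Lambda D/k$ and $8\Lambda\theta/k$. Each of the last two has variance at most $2\Lambda\theta/(k(k-1))$. ∎

If the means over $n$ independent cases sum to at least $D_0>0$, Chebyshev's inequality gives

$$
\mathbb P\Big(\sum_i\Delta_i\le0\Big)\le\frac{6\Lambda}{D_0}+\frac{12\Lambda\theta n}{kD_0^2}. \tag{2}
$$

## Appendix B. Proofs

### B.1 Theorem 1: ladders defeat every summary

Clearly (2) implies (1) in Theorem 1. The final assertion, with $K=3$, shows that (1) implies (3). We prove that assertion here.

The *order type* of a tuple of reals is the list of relations $<,=,>$ between its entries. The following lemma is a variant of the known fact that order-invariant orderings are lexicographic (see Fishburn and Graham, 1993).

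**Lemma 2.** *Let $\sigma(x,x',y)\in\{-1,0,1\}$, for $x,x'\in\mathbb R^N$ and $y\in\mathbb R^n$, depend only on the order type of $(x,x',y)$. Suppose that $\sigma$ is antisymmetric in $(x,x')$ and that the relation $\sigma\ge0$ is transitive for each $y$. Then each order type $\pi$ of $(x,y)$ without ties has an index $c=c(\pi)$ with the following property. If $(x,x',y)$ has no ties and $(x,y)$ has type $\pi$, then $\sigma(x,x',y)$ is determined by $\pi$ and the order type of $(x_c,x',y)$.*

*Proof.* Fix $y$, and write $x\prec x'$ when $\sigma=1$. The set $\Omega$ of those $x$ for which $(x,y)$ has type $\pi$ is open and convex. For $x\in\Omega$ and small $v$, the order type of $(x,x+v,y)$ is determined by $\pi$ and the sign vector of $v$. Hence

$$
\sigma(x,x+v,y)=f(\operatorname{sign}v)
$$

for an odd function $f$ that depends only on $\pi$. Dividing a segment into small steps and using transitivity, we see that this holds whenever $x$ and $x+v$ lie in $\Omega$. Transitivity also shows that the cone $\mathcal K=\{v:f(\operatorname{sign}v)\ge0\}$ is convex.

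If $\mathcal K=\mathbb R^N$, then $f=0$. All points of $\Omega$ are then tied, and any index $c$ will do.

Otherwise $\mathcal K$ lies in a half-space $\{\langle\nu,v\rangle\ge0\}$ with $\nu\ne0$. Thus $f(\operatorname{sign}v)=\operatorname{sign}\langle\nu,v\rangle$ whenever $\langle\nu,v\rangle\neq0$. The left side is unchanged when the coordinates of $v$ are multiplied by positive numbers, so $\nu$ has only one nonzero coordinate, say $c$. The ordering on $\Omega$ is therefore strictly monotone in $x_c$.

Now fix $x'$. Let $x,\tilde x\in\Omega$ be such that $x_c$ and $\tilde x_c$ lie in the same component $J$ of the real line with the entries of $x'$ and $y$ removed. There are increasing bijections $\theta_1,\theta_2$ of $\mathbb R$, equal to the identity outside $J$, that move $x_c$ to either side of $\tilde x_c$. Label them so that $\theta_1x\prec\tilde x\prec\theta_2x$. By invariance, both $\theta_1x$ and $\theta_2x$ compare with $x'$ as $x$ does. By transitivity, so does $\tilde x$. Applying an increasing bijection extends the conclusion to all $(x',y)$ of the same order type. ∎

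Fix $n,M,K$, a summary $R$ and $\eta\in(0,1)$. Put $N=nM$, and choose an integer $q\ge(2N+n)^2/\eta$.

**Step 1: reduction to order types.** The use of Ramsey's theorem on a ladder follows Alon et al. (2019).

Let $\varepsilon=\gamma/(6K)$. In a long $\gamma$-ladder, color each pair $i<j$ by the intervals of length $\varepsilon$ that contain $T_j(z_i)$ and $T_i(z_j)$. Ramsey's theorem gives an arbitrarily long subladder on which

$$
T_j(z_i)\in[\alpha,\alpha+\varepsilon]\ \text{ for } i<j,\qquad T_j(z_i)\in[\beta,\beta+\varepsilon]\ \text{ for } i>j,
$$

with $\alpha-\beta\ge\gamma-\varepsilon$. Keep the points of odd rank and the transformations of even rank, and identify the points with $1,\dots,\ell$. If two laws on these points have distribution functions that differ somewhere by at least $1/(2K)$, then

$$
\|F-G\|_{\mathcal T}\ge\frac{\gamma-\varepsilon}{2K}-\varepsilon\ge\frac\gamma{4K}. \tag{3}
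$$

Put $\sigma(x,x',y)=\operatorname{sign}(R(x',y)-R(x,y))$ for tuples with entries in $\{1,\dots,\ell\}$. For each $k\le2N+n$, color every $k$-element set by the values of $\sigma$ on the tuples whose entries form that set. If $\ell$ is large, Ramsey's theorem gives a set $H$ of $3Knq$ points on which $\sigma$ depends only on the order type. Extend $\sigma$ to real tuples by the same function of the order type. Since $|H|\ge3N+n$, the extension is transitive, and Lemma 2 applies.

**Step 2: a rival with exchangeable ranks.** The construction strengthens Hamill's (2001) observation that wrong forecasts can have flat rank histograms. Case $i$ is placed on the interval $(3K(i-1),3Ki)$, and the cases are independent. We describe the first.

Let $G$ be uniform on $\bigcup_{k=1}^K(3k-2,3k-1)$. For $b\in\{1,\dots,K\}$ and $w\in(0,1)$, obtain $F_{b,w}$ by removing the mass $1/K$ from $(3b-2,3b-1)$. Spread a fraction $w$ of it uniformly on $(3b-3,3b-2)$ and the rest uniformly on $(3b-1,3b)$. The two distribution functions differ by $\max(w,1-w)/K\ge1/(2K)$ at an integer.

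Take $b$ and $w$ uniform. With independent uniform variables $U_r,U'_r,u$ on $(0,1)$, write

$$
X_r=G^{-1}(U_r),\qquad X'_r=F_{b,w}^{-1}(U'_r),\qquad Y=G^{-1}(u).
$$

Let $I_b=((b-1)/K,b/K)$. If $u\notin I_b$, put $(v,\tilde w)=(u,w)$. If $u=(b-1+z)/K\in I_b$, put $(v,\tilde w)=((b-1+w)/K,\,z)$. Given $b$, the pair $(v,\tilde w)$ is again uniform on the unit square. Define

$$
\tilde X_r=F_{b,\tilde w}^{-1}(U_r),\qquad\tilde X'_r=G^{-1}(U'_r),\qquad\tilde Y=G^{-1}(v).
$$

Then $(\tilde X',\tilde X,\tilde Y)$ has the law of $(X,X',Y)$. Over all $n$ cases, antisymmetry therefore gives

$$
\mathbb E\,\sigma(\tilde X,\tilde X',\tilde Y)=-\mathbb E\,\sigma(X,X',Y). \tag{4}
$$

By construction $F_{b,w}(Y)=v$ and $F_{b,\tilde w}(\tilde Y)=u$. In each case, $(X,Y)$ and $(\tilde X,\tilde Y)$ thus both have the order type of $(U,u)$. Likewise, $(X',Y)$ and $(\tilde X',\tilde Y)$ both have the order type of $(U',v)$. The cases lie on disjoint intervals, so the corresponding order types over all cases agree as well.

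Let $\pi$ be the type of $(X,Y)$, and suppose that $c(\pi)$ is member $r$ of case $i$. The type $\pi$ is a function of the variables $U$ and $u$, so it is independent of the blocks $b$. With probability $1-1/K$, the variable $U_r$ of case $i$ lies outside the interval $I_b$ of that case. On this event, for every member $s$ of case $i$,

$$
X_r<X'_s\iff U_r<U'_s\iff\tilde X_r<\tilde X'_s .
$$

Lemma 2 then gives $\sigma(X,X',Y)=\sigma(\tilde X,\tilde X',\tilde Y)$. With (4), we obtain $2\,\mathbb E\sigma(X,X',Y)\le2/K$. Hence some fixed choice of $(b,w)$ in each case has $\mathbb E\sigma\le1/K$.

**Step 3: return to the ladder.** Cut $(0,3Kn)$ into $3Knq$ cells of length $1/q$, and map the cells increasingly onto $H$. All densities are at most $1$, so two of the $2N+n$ draws share a cell with probability at most $\eta$. Otherwise the order type is preserved. Differences of distribution functions at integers are also preserved. By (3), the result is a $\gamma/(4K)$-experiment, in which $R$ has power at most $\frac12+\frac1{2K}+\eta$. ∎

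### B.2 Theorem 1: construction of the scoring rule

We show that (3) implies (2). Assume that $\mathcal T$ is ladder-free. Write $\|\cdot\|$ for $\|\cdot\|_{\mathcal T}$ and $e_z$ for the point mass at $z$. A $\gamma$-shattered set of size $\ell$ contains a $\gamma$-ladder of length $\ell$, so $r_M\to0$.

**Step 1: trees have bounded depth.** This is known (Anderson and Benedikt, 2025, Theorem 45). We include the argument in our notation.

A *$\gamma$-tree* is a finite complete binary tree with a pair $(T_v,a_v)$ at each internal node and a point at each leaf. We require $T_v(z)\ge a_v+\gamma$ for leaves $z$ to the right of $v$, and $T_v(z)\le a_v$ for leaves to its left. We use the standard fact that a tree of depth $\ell$ whose nodes have $k$ colors contains a monochromatic complete subtree of depth $\lfloor\ell/k\rfloor$ (Alon et al., 2019, for two colors; the general case follows by induction).

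Suppose that $\gamma$-trees of every depth exist. Coloring by the approximate value of $a_v$, we obtain arbitrarily deep $\gamma/2$-trees with a common level $a$. In such a tree, pick a leaf $z_1$ and color $v$ *high* if $T_v(z_1)\ge a+\gamma/4$, and *low* otherwise. Pass to a monochromatic subtree and let $T_1$ be the transformation at its root. Repeat in the left half of this subtree if its color is high, and in the right half if it is low.

This yields an arbitrarily long sequence $(z_k,T_k)$. The high indices form a $\gamma/4$-ladder. The low indices satisfy $T_j(z_i)<a+\gamma/4$ for $i\le j$ and $T_j(z_i)\ge a+\gamma/2$ for $i>j$. They form a $\gamma/4$-ladder after reversing the order and shifting by one. This contradicts the assumption.

So the class of functions $T\mapsto T(z)$, $z\in\mathbb R^d$, has finite sequential fat-shattering dimension at every scale. By Rakhlin et al. (2015), its sequential Rademacher complexity tends to zero:

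$$
\rho_k:=\sup\ \frac1k\,\mathbb E\sup_z\sum_{j=1}^k\epsilon_jT_j(z)\longrightarrow0. \tag{5}
$$

Here the $\epsilon_j$ are independent fair signs. The outer supremum is over all choices of $T_j\in\mathcal T$ as a function of $\epsilon_1,\dots,\epsilon_{j-1}$.

**Step 2: a countable net.** Fix $\lambda\in(0,1)$. Suppose that an uncountable set of points has $\|e_z-e_{z'}\|>\lambda$ for all distinct pairs. If every $T$ took values in an interval of length $\lambda$ on all but countably many of these points, then removing countably many points would leave a set of diameter at most $\lambda$. This is impossible. So for some $T$ and $a$, both $\{T\le a\}$ and $\{T\ge a+\lambda\}$ contain uncountably many of the points. Iterating gives $\lambda$-trees of every depth, contrary to Step 1.

A maximal $\lambda$-separated set $Z$ is therefore countable. Balls are Borel because $\mathcal T$ is countable, so there is a Borel map $\Pi:\mathbb R^d\to Z$ with $\|e_z-e_{\Pi(z)}\|\le\lambda$.

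**Step 3: martingales make few large steps.** A *dyadic martingale* is a finite sequence $P_t=P_{t-1}+\epsilon_tD_t$ of probability measures on $Z$, where $P_0$ is fixed and $D_t$ is a function of the earlier signs. Call step $t$ *large* if $\|D_t\|>\lambda$, and let $N_\lambda$ count the large steps. Choose $k$ with $\rho_k\le\lambda/2$. We claim that $\mathbb EN_\lambda\le2k$.

At each large step, choose $T_t$ with $D_t(T_t)>\lambda$, exchanging the two branches if necessary. Mark the first $k$ large steps. If there are fewer than $k$, append marked steps with $D_t=0$ and arbitrary $T_t$. The final measure $P_*$ satisfies $\mathbb E[\epsilon_tP_*(T_t)\mid\text{past}]=D_t(T_t)$. Hence

$$
\lambda\,\mathbb E\min(N_\lambda,k)\le\mathbb E\sum_{t\text{ marked}}\epsilon_tP_*(T_t)\le\mathbb E\sup_z\sum_{t\text{ marked}}\epsilon_tT_t(z)\le k\rho_k .
$$

For the last inequality, read the signs of marked and unmarked steps from two independent sequences, condition on the second, and apply (5). Thus $\mathbb P(N_\lambda\ge k)\le1/2$. The same bound applies afresh after every $k$th large step. So $\mathbb P(N_\lambda\ge jk)\le2^{-j}$, and the claim follows.

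**Step 4: the entropy.** Building a concave function from a martingale inequality goes back to Pisier (1975).

Let $H_0(P)\in[0,2k]$ be the supremum of $\mathbb EN_\lambda$ over dyadic martingales started at $P$. Joining two martingales by an initial step gives

$$
H_0\Big(\frac{P+Q}2\Big)\ge\frac{H_0(P)+H_0(Q)}2+\mathbf 1\{\|P-Q\|>2\lambda\}. \tag{6}
$$

Put $\kappa=(2k+1)/\lambda$. For $\mu\in\ell^1(Z)$, define

$$
H(\mu)=\sup_P\big\{H_0(P)-\kappa\|\mu-P\|\big\},
$$

where $P$ ranges over probability measures on $Z$. This function is $\kappa$-Lipschitz for $\|\cdot\|$ and midpoint concave, hence concave. On probability measures it takes values in $[0,2k]$.

For a probability measure $P$, any point within $1$ of attaining the supremum in $H(P)$ lies within distance $\lambda$ of $P$. Applying (6) to near-maximizers for $P$ and $Q$ gives

$$
H\Big(\frac{P+Q}2\Big)\ge\frac{H(P)+H(Q)}2+1\qquad\text{if }\|P-Q\|>4\lambda. \tag{7}
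$$

Since $\|\cdot\|\le\|\cdot\|_1$, the function $H$ is continuous on $\ell^1(Z)$. It therefore has a supergradient $\xi_P\in\ell^\infty(Z)$ at each $P$. The Lipschitz property implies $|\xi_P(\mu)|\le\kappa\|\mu\|$.

**Step 5: the score.** Let $P$ and $Q$ be the images of $F$ and $G$ under $\Pi$. Define

$$
\mathrm S_\lambda(F,y)=\frac1{2\kappa}\Big(H(P)+\xi_P\big(e_{\Pi(y)}-P\big)\Big).
$$

Then $|\mathrm S_\lambda|\le1$. Its value on an empirical distribution is Borel in the members, because $Z$ is countable. Its divergence is

$$
\mathcal D_\lambda(F,G)=\mathbb E_G[\mathrm S_\lambda(F,Y)-\mathrm S_\lambda(G,Y)]=\frac{H(P)+\xi_P(Q-P)-H(Q)}{2\kappa},
$$

which lies between $0$ and $\|P-Q\|$. In particular $\mathrm S_\lambda$ is proper, and $\mathbb E\,\mathcal D_\lambda(\widehat G,G)\le r_M$. The supergradient inequality at the midpoint of $P$ and $Q$, together with (7), gives $\mathcal D_\lambda(F,G)\ge1/\kappa$ whenever $\|P-Q\|>4\lambda$.

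Finally, set

$$
\mathrm S(F,y)=\sum_{j\ge1}2^{-j}\,\mathrm S_{2^{-j}}(F,y)+\|F(\psi)-\psi(y)\|_{\mathcal H}^2 ,
$$

where $\mathcal H$ is the feature space of $\psi$. This rule is bounded and strictly proper.

Let $\|F-G\|\ge\delta$, and choose $\lambda=2^{-j}<\delta/12$. With probability at least $1-2r_M/\delta$, we have $\|\widehat F-F\|\le\delta/2$. The images of $\widehat F$ and $G$ under $\Pi$ are then more than $4\lambda$ apart. Therefore

$$
\mathbb E\big[\mathrm S(\widehat F,Y)-\mathrm S(\widehat G,Y)\big]\ge\frac\lambda\kappa\Big(1-\frac{2r_M}\delta\Big)-r_M-\frac1M .
$$

For large $M$, the right side is at least $\lambda/(2\kappa)$, uniformly in $F$ and $G$. Hoeffding's inequality over the $n$ cases completes the proof. ∎

### B.3 Proposition 1

The choice of $T$ is symmetric in the two systems, so the split comparison is antisymmetric. Condition on the members used for this choice. By Lemma 1, case $i$ contributes the mean

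$$
(F_i(T)-G_i(T))^2+\|F_i(\psi)-G_i(\psi)\|^2 .
$$

This proves the statement about the expectation.

In a $\delta$-experiment, let $E_i$ be the sum of the $\|\cdot\|_{\mathcal T}$-errors of the two empirical laws in case $i$. If $E_i\le\delta/6$, then

$$
|F_i(T)-G_i(T)|\ge\frac{\delta-E_i}2-E_i\ge\frac\delta4 .
$$

By Markov's inequality, applied twice, this holds in at least half of the cases except with probability $24r_{\lfloor M/2\rfloor}/\delta$. Now apply (2) with $\Lambda=\theta=2$, $k\ge M/2$ and $D_0=n\delta^2/32$. This gives the power bound, and hence sufficiency.

For necessity, take a $\gamma$-shattered set of size $2q$. Independently in each case, let $G_i$ be uniform on a random half of it and $F_i$ uniform on the other half. This is a $\gamma$-experiment. Except with probability at most $n(2M+1)^2/q$, the draws within each case are distinct. Given this event, they form a uniformly random tuple of distinct points, so exchanging the two systems does not change their law. As $q\to\infty$, the average power of any comparison tends to $1/2$. ∎

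### B.4 Theorem 2

The key estimate is a maximal version of the level-one inequality of Talagrand (1996).

**Lemma 3.** *Let $\xi$ be a random vector with $\mathbb Ee^{\langle v,\xi\rangle}\le e^{\sigma^2|v|^2/2}$ for all $v$. For any real random variable $V$ on the same probability space,*

$$
\sum_k\ \sup_{r\in\mathbb R}\big(\mathbb E[\xi_k\operatorname{sign}(V-r)]\big)^2\le100\,\sigma^2 .
$$

*Proof.* Let $E$ be an event of probability $p>0$. For a unit vector $v$ and $t>0$, Jensen's inequality gives $\exp(t\,\mathbb E[\langle v,\xi\rangle\mid E])\le e^{t^2\sigma^2/2}/p$. Optimizing over $t$ and $v$ yields

$$
|\mathbb E[\xi\mathbf 1_E]|^2\le2\sigma^2p^2\log(1/p). \tag{8}
$$

After enlarging the space, write $V$ as its quantile function evaluated at a uniform variable $U$. The events $\{V<r\}$ and $\{V\le r\}$ are almost surely of the form $\{U\le u\}$. Since $\mathbb E\xi=0$, the supremum of $|\mathbb E[\xi_k\operatorname{sign}(V-r)]|$ is at most $2\sup_u|\mathbb E[\xi_k\mathbf 1_{U\le u}]|$.

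An interval $[0,u)$ is a disjoint union of dyadic intervals, with at most one of each length $2^{-l}$, $l\ge1$. Letting $I$ range over dyadic intervals, we get

$$
\sup_u|\mathbb E[\xi_k\mathbf 1_{U\le u}]|\le\sum_{l\ge1}\Big(\sum_{|I|=2^{-l}}\big(\mathbb E[\xi_k\mathbf 1_{U\in I}]\big)^2\Big)^{1/2}.
$$

By Minkowski's inequality and (8), the $\ell^2$ norm in $k$ of the right side is at most $\sigma\sum_{l\ge1}2^{-l/2}\sqrt{2l\log2}<5\sigma$. ∎

**Proof of (a).** A draw from $G_p$ is a fixed function of its $m$ indicator bits and an independent random seed. Condition on the seeds of the observations, and identify $y$ with its array of bits.

For an array $p=(p_{ij})$ indexed by cases and events, let $V_p$ be the summary, at $y$, of ensembles drawn with these probabilities. With $V_p$ and $V_{p'}$ independent, put

$$
g(p,p',y)=\mathbb E\operatorname{sign}(V_{p'}-V_p),\qquad h_{ij}(p,y)=\sup_r\Big|\frac{\partial}{\partial p_{ij}}\mathbb E\operatorname{sign}(V_p-r)\Big| .
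$$

The function $g$ is antisymmetric in $(p,p')$. Conditioning on the other system's summary gives

$$
|\partial g/\partial p_{ij}|\le h_{ij}(p,y),\qquad|\partial g/\partial p'_{ij}|\le h_{ij}(p',y). \tag{9}
$$

Each bound involves only one system. This is the step that fails for general comparisons.

Let $K_{ij}$ be the number of members of case $i$ that fall in $A_j$. Differentiating an expectation in $p_{ij}$ multiplies the integrand by

$$
\xi_{ij}=\frac{K_{ij}-Mp_{ij}}{p_{ij}(1-p_{ij})}.
$$

These variables are independent. By Hoeffding's lemma and $p_{ij}(1-p_{ij})\ge3/16$, they satisfy the hypothesis of Lemma 3 with $\sigma=\frac83\sqrt M$. Hence

$$
\Big(\sum_{i,j}h_{ij}(p,y)^2\Big)^{1/2}\le\frac{80}3\sqrt M. \tag{10}
$$

*The random experiment.* Let $I=[\frac12-\delta,\frac12+\delta]$, and let $P$ have independent uniform entries in $I$. In each case $i$, pick $J_i$ uniformly in $\{1,\dots,m\}$. Obtain $P'$ by shifting each entry $(i,J_i)$ by $\delta$ into the other half of $I$. This shift is a measure-preserving involution, so $(P,P')$ is exchangeable.

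For $t\in[0,1]$, let $B_i$ be independent Bernoulli$(t)$ variables. Draw $Y_i$ from $G_{P_i}$ if $B_i=0$ and from $G_{P'_i}$ if $B_i=1$. Put $f(t)=\mathbb E_t\,g(P,P',Y)$. The average power is $(1+f(0))/2$. Exchangeability gives $f(1)=-f(0)$, and differentiation gives

$$
-f'(t)=\sum_{i=1}^n d_i,\qquad d_i=\mathbb E_t[g\mid B_i=0]-\mathbb E_t[g\mid B_i=1].
$$

*Bounding $d_i$.* Condition on $J_i=j$ and on all entries of $(P,P',Y)$ other than $(i,j)$. The law of these entries does not depend on $B_i$. Also condition on the unordered pair $\{P_{ij},P'_{ij}\}=\{u,u+\delta\}$, whose two orders are equally likely.

Write $g(\alpha,\beta,o)$ for the value of $g$ when the three $(i,j)$ entries are $\alpha$, $\beta$ and $o\in\{0,1\}$. For a given order $(\alpha,\beta)$, switching $B_i$ changes the expectation by $(\alpha-\beta)\big(g(\alpha,\beta,1)-g(\alpha,\beta,0)\big)$. Averaging over the two orders, the conditional contribution to $d_i$ is at most

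$$
\frac\delta2\sum_{o\in\{0,1\}}\big|g(u+\delta,u,o)-g(u,u+\delta,o)\big| .
$$

Join the two arguments through $(u,u,o)$ and apply (9). The contribution is at most

$$
\frac\delta2\sum_{o\in\{0,1\}}\int_I\big[h_{ij}(P^\alpha,Y^o)+h_{ij}(P'^{\,\alpha},Y^o)\big]\,\mathrm d\alpha ,
$$

where a superscript replaces entry $(i,j)$.

The interval $I$ has length $2\delta$, and each value of $o$ has Bernoulli$(\alpha)$ probability at least $1/4$. Let $\mathbb E_t^i$ be the expectation in which case $i$ is replaced by an error-free case: $P_i=P'_i$ is uniform on $I^m$ and $Y_i\sim G_{P_i}$. We obtain

$$
d_i\le\frac{4\delta^2}m\sum_j\mathbb E_t^i\big[h_{ij}(P,Y)+h_{ij}(P',Y)\big]. \tag{11}
$$

Shifting one entry of $P_i$ multiplies the probability of any value of $Y_i$ by at least $1/2$. Indeed, the bit value whose probability decreases had probability at least $1/2$ and loses $\delta\le1/4$. So under $\mathbb E_t$, the laws of $(P_i,Y_i)$ and of $(P'_i,Y_i)$ each have density at least $1/2$ with respect to the error-free law. The cases are independent, so $\mathbb E_t^i$ in (11) may be replaced by $2\,\mathbb E_t$.

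Summing over $i$, the Cauchy–Schwarz inequality and (10) give

$$
-f'(t)\le\frac{8\delta^2}m\cdot2\sqrt{nm}\cdot\frac{80}3\sqrt M=\frac{1280}3\,\delta^2\sqrt{\frac{nM}m}.
$$

Integrating over $t$ bounds $2f(0)$ by the same quantity. The average power is thus at most $\frac12+\frac{320}3\delta^2\sqrt{nM/m}$, and some realization of $(P,P')$ has no larger power. ∎

**Proof of (b).** Use the same construction with $n=1$, and let $V_p$ be the score of an ensemble from $G_p$ at $y$. Take

$$
g=\mathbb EV_{p'}-\mathbb EV_p,\qquad h_j(p,y)=|\operatorname{Cov}(\xi_j,V_p)|.
$$

Then (9) and (11) still hold. The $\xi_j$ are orthogonal with variances at most $16M/3$, so Bessel's inequality gives $\sum_jh_j^2\le\frac{16}3M\operatorname{Var}(V_p)$. The error-free law of $(P,Y)$ is its law at $t=0$. Hence

$$
\mathbb E_0\Delta=f(0)\le\frac{16}{\sqrt3}\,\delta^2\sqrt{\frac Mm}\;\mathbb E_0\operatorname{sd}\big(s(X,Y)\mid P,Y\big).
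$$

Given $(P,P',Y)$, the two ensembles are independent. By the law of total variance and Jensen's inequality, the last expectation is at most $\mathbb E_0\operatorname{sd}(\Delta\mid P,P')$. Since $16/\sqrt3<10$, some pair $(p,p')$ satisfies the claim. ∎

**Proof of (c).** The covariance operator of $\phi$ has norm at most $2$ and trace at most $m/4+1\le5m/4$. Apply (2) with $k=M$ and $D_0=n\delta^2$. ∎

**Proof of (d).** Let all entries of $p$ equal $1/2$, and let $p'$ differ from $p$ in one coordinate. Consider the two experiments in which $G_p$ is always the truth and $G_{p'}$ the rival, or the reverse. By antisymmetry, the two values of $\mathbb E\operatorname{sign}C$ sum to at most twice the total variation distance between $G_p^{\otimes n}$ and $G_{p'}^{\otimes n}$. By Pinsker's inequality, this is at most $2\delta\sqrt{2n}$. Both values are at least $1/2$, so $n\ge1/(8\delta^2)$.

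For the second bound, use the random experiment of (a) with $t=0$. Compare it with the experiment in which both systems draw from $G_{P_i}$, where $\mathbb E\operatorname{sign}C=0$. Given $P$, the likelihood ratio is

$$
\mathcal L=\prod_i\frac1m\sum_j\mathcal L_{ij},
$$

where $\mathcal L_{ij}$ is the likelihood ratio of the rival's $M$ bits at position $(i,j)$ under the shifted probability. These ratios are independent, have mean $1$, and have second moment at most $(1+16\delta^2/3)^M\le e^{6M\delta^2}$. Hence

$$
\tfrac12\le\mathbb E|\mathcal L-1|\le\Big(\exp\big(ne^{6M\delta^2}/m\big)-1\Big)^{1/2}.
$$

This gives $ne^{6M\delta^2}/m\ge\log(5/4)>1/5$. ∎

### B.5 Corollary 1

For summaries, Theorem 2(a) requires $nM\ge m/(428^2\delta^4)$, and Theorem 2(d) requires $n\ge1/(8\delta^2)$. Theorem 2(c) matches both bounds up to constants.

For comparisons, Theorem 2(d) and $5n\le\sqrt m$ require $M\ge(\log m)/(12\delta^2)$. Conversely, Hoeffding's lemma gives $r_k\le\sqrt{\log(2m)/(2k)}$ for $m$ events, so Proposition 1 gives the matching upper bound. ∎
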